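\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\k}{\Bbbk}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\Heis}{\mathcal Heis}
\newcommand{\unit}{\mathds 1}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\slide}{sl}

\begin{document}
\title{The elliptic Heisenberg category}
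\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an elliptic Heisenberg category of every central charge and prove a basis theorem for it. Its bubbles are the functions on a moduli space of line bundles, its Karoubi envelope is rigid, and it degenerates flatly to the quantum Heisenberg category of Brundan, Savage and Webster. The same presentation can be written down for any curve. We show that the basis theorem and the duality together force the curve to be a punctured additive group, multiplicative group or elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be an elliptic curve over an algebraically closed field, let $\hbar$ be a non-zero point of $C$, and let $k\in\ZZ$. We attach to these data an \emph{elliptic Heisenberg category} of central charge $k$, and determine its morphism spaces.

Degenerate Heisenberg categories are due to Khovanov \cite{K}, Mackaay and Savage \cite{MS}, and Brundan \cite{B}. Quantum ones are due to Licata and Savage \cite{LS} and, for general $k$, to Brundan, Savage and Webster \cite{BSW2}. These two families come from the affine Hecke algebras attached to $\mathbb G_a$ and $\mathbb G_m$. Ginzburg, Kapranov and Vasserot \cite[\S4]{GKV} also attached affine Hecke algebras to elliptic curves; see \cite{ZZ} for their representations. The methods of \cite{BSW2} do not carry over to them. The crossings fail the braid relation, there is no coordinate in which to form generating functions of bubbles, and the resulting category turns out not to be pivotal.

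Here is the definition for $k=-l\leq0$. Choose $p\in C$, and let $R$ be the algebra of functions with poles only at the \emph{punctures} $p+\ZZ\hbar$. Let $\zeta(w,x)$ be the function of $w$ with divisor $[x+\hbar]+[p]-[x]-[p+\hbar]$ and with residue $1$ at $x$, relative to an invariant differential. The elliptic affine Hecke algebra $A_n$ is generated by $R^{\otimes n}$ and the operators
\[
\tau_i=\zeta(x_i,x_{i+1})(1-s_i).
\]
Start from the monoidal category generated by an object $E$ with $\End(E^n)=A_n$, and adjoin a right dual $F$. The category $\Heis$ is obtained by inverting a single morphism
\[
EF\oplus\unit^{\oplus l}\longrightarrow FE.
\]
Its entries are the rotated crossing and the cups labelled by a basis of the space $H^0(C,\OO([p+\hbar]+(l-1)[p]))$. Presentations of this kind originate in \cite{R,B}. For $k>0$ we take the opposite of the category of charge $-k$, in agreement with \cite[Theorem 3.2]{BSW2}. So we assume $k\leq0$ from now on.

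Let $Z$ be the coordinate ring of the moduli scheme of line bundles of degree $k$ on $C$, formally trivialized at every puncture, with one isomorphism class of line bundles excluded. Our main result, Theorem~\ref{basis}, gives isomorphisms
\[
\End(E^n)\cong A_n\otimes Z,\qquad
\Hom(\unit,E^nF^n)\cong\bigoplus_{\pi\in\mathfrak S_n}(R/V)^{\otimes n}\otimes Z,
\]
where $V$ is the $l$-dimensional space of labels just described. Every morphism space is an explicit finite direct sum of spaces of the second kind. In particular, the algebra of bubbles is $Z$, and the central charge is the degree of a line bundle. The proof treats the additive, multiplicative and elliptic cases together, in any characteristic, with torsion parameters allowed. For $\mathbb G_m$, it identifies the two copies of $\Sym$ in \cite[Corollary 10.2]{BSW2} with the trivializations at $0$ and $\infty$.

In section~\ref{sduals}, we show that $\Kar(\Heis)$ is rigid and acts on modules over cyclotomic quotients of the algebras $A_n$. In section~\ref{sdeg}, we let $C$ acquire a node. This produces a flat family whose special fiber gives the category $\Heis_k(z,t)$ of \cite{BSW2}, with $(k,t^2)$ becoming a point of the Picard group of the nodal cubic. Section~\ref{sconverse} contains a converse. For an arbitrary smooth curve and an arbitrary kernel $\zeta$, these basis and duality theorems can hold only in the additive, multiplicative and elliptic cases.

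The main idea is that inverting the morphism above singles out a point of the Sato Grassmannian with coefficients in $\End(\unit)$. The Krichever correspondence \cite{Kr,SW} turns this point into a line bundle. One calculation on three strings, Lemma~\ref{key}, then takes the place of the usual list of diagrammatic relations. For linear independence we use a large semisimple module category. That strategy is taken from \cite{W,BSW1,BSW2}, and our module is a version of Young's seminormal form in Kerov's interlacing coordinates \cite{Ke}.

We do not compute the Grothendieck ring or the trace of the new category. Also, our bases come from normal ordering, and not from the reduced matchings of \cite[\S10]{BSW2}. The elliptic Hall algebra, which occurs in the trace of the quantum category \cite{CLLSS,MoS}, plays no role here.

\section{Curves and affine Hecke algebras}\label{scurves}

Let $\k$ be a Noetherian domain, and let $C$ be a flat projective curve over $\k$ with geometrically integral fibers. Let $\mathcal S$ be a countable set of relative effective Cartier divisors of positive degree, closed under addition. We assume that one of them contains all singular points of the fibers. Their points are the \emph{punctures}. Put
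\[
R=\bigcup_{S\in\mathcal S}H^0(\OO(S)),\qquad U=\Spec R,\qquad
L_D=\varprojlim_{S\in\mathcal S}H^0(\OO(D)/\OO(D-S)),
\]
where $D$ is a difference of members of $\mathcal S$. Then $K=\bigcup_DL_D$ is the ring of Laurent expansions at the punctures. For a $\k$-module $M$, a subscript $M$ means that we tensor with $M$ before taking limits. A function $f(w,x)$ on $U\times U$ with poles on the diagonal $\Delta$ can be expanded in $w$, giving an element of $K_R$.

A \emph{lattice} is an $L_0$-submodule $\Lambda$ such that $L_{-S}\subseteq\Lambda\subseteq L_S$ and $L_S/\Lambda$ is $\k$-projective for some $S$. It defines a flat family $\FF_\Lambda$ of rank one torsion-free sheaves, whose cohomology is computed by $R\to K/\Lambda$. We fix lattices $L\subseteq\Lambda$ such that $\FF_L$ is invertible,
\[
K=R\oplus L,\qquad\text{and}\qquad V:=R\cap\Lambda\text{ is free of rank }l=-k.
\]
Thus $\Lambda=V\oplus L$. For $\psi\in K_M$, write $\psi=\psi_++\psi_-$ with $\psi_+\in R\otimes M$ and $\psi_-\in L_M$.

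Fix also a generator $\omega$ of $\Omega_{U/\k}$. It gives a map $\OO(-S)\to\omega_C$ for some $S$, and we let $\res$ be the composite
\[
K\to K/(R+L_{-S})=H^1(\OO(-S))\to H^1(\omega_C)\to\k.
\]
So $\res(\psi)$ is the sum of the residues of $\psi\omega$ at the punctures. For a rational function, it is minus the sum of the residues on $U$.

The sheaf $\FF_L$ has no cohomology. Hence there is a unique section $\gamma(w,x)$ of $\FF_L(\Delta)$ on $C\times U$ such that $\gamma(w,x)\omega(w)$ has residue $1$ at $w=x$. This is the \emph{Szeg\H o kernel}, and its expansion lies in $L_R$. Serre duality gives
\[
H^0(\FF_L/\FF_L(-S))=H^1(\FF_L(-S))=H^0(\omega_C\otimes\FF_L^{-1}(S))^*.
\]
In the limit, we get an isomorphism
\begin{equation}\label{serre}
L_M\xrightarrow{\sim}\Hom_\k(R,M),\qquad\psi\mapsto(r\mapsto\res(r\psi)).
\end{equation}
The residue theorem gives $\res_w(r(w)\gamma(w,x))=-r(x)$. Therefore
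\begin{equation}\label{cauchy}
\psi_-(w)=-\res_y\big(\gamma(w,y)\psi(y)\big),
\end{equation}
where the functional $r\mapsto\res(r\psi)$ is applied to the coefficients of $\gamma\in L_R$. It follows for $r\in R$ that
\begin{equation}\label{plus}
(r\psi)_+(x)=r(x)\psi_+(x)+\res_y\big(\gamma(x,y)(r(y)-r(x))\psi(y)\big).
\end{equation}

Our last datum is a kernel $\zeta\in\gamma+R\otimes R$. Set $Q(w,x)=\zeta(w,x)\zeta(x,w)$. Until section~\ref{sconverse}, we assume:
\begin{itemize}
\item[(H1)] the zero scheme of $\zeta$ is the graph $w=\sigma x$ of an automorphism $\sigma$ of $U$ of infinite order;
\item[(H2)] the expansion of $Q$ is a unit of $(L_0)_R$.
\end{itemize}
Our presentations commute with base change. So Theorems~\ref{basis}, \ref{rigid} and \ref{cyc} remain valid over any commutative $\k$-algebra, where $\sigma$ may have finite order.

\begin{example}\label{trig}
Take $C=\mathbb P^1$ over $\ZZ[q^{\pm1},z^{-1}]$, where $z=q-q^{-1}$, with punctures $\infty$ and $0$. Let $\omega=z^{-1}dw/w$, $L=\k[[w^{-1}]]\times w\k[[w]]$ and $V=\langle1,w,\dots,w^{l-1}\rangle$. Then
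\[
\gamma=\frac{zw}{w-x},\qquad\zeta:=\frac{qw-q^{-1}x}{w-x},\qquad Q=1-\frac{z^2wx}{(w-x)^2}.
\]
The additive version is defined over $\ZZ$. It has the single puncture $\infty$, with $\omega=dw$, $\gamma=(w-x)^{-1}$ and $\zeta=\gamma+1$.
\end{example}

\begin{example}\label{cubic}
Let $C$ be a Weierstrass cubic with invariant differential $\omega$. Its smooth locus acts on $C$ by \cite[II.2.7]{DR}. Let $\sigma$ be translation by a non-torsion section $\hbar$ of the smooth locus that is disjoint from the origin. Suppose that $\mathcal S$ is $\sigma$-stable, and that a difference $D$ of two of its members has degree one. Then $\Theta=\sigma D-D$ has the class of $[\hbar]-[0]$. Take $L=L_\Theta$ and $\zeta=\gamma$.

To check (H1) and (H2), let $\gamma_\pm$ be the Szeg\H o kernels of $\OO(\pm\Theta)$. The kernel $\gamma_\pm(-,x)$ is a section of $\OO(\pm\Theta+[x])\cong\OO([x\pm\hbar])$ that is non-zero on each fiber. So it vanishes exactly at $x\pm\hbar$. This gives (H1), and shows that $\gamma_\pm$ generates $\OO(\pm\Theta)$ at the punctures. The residue theorem for $\gamma_+(w,x)\gamma_-(w,y)\omega(w)$ gives $\gamma_+(y,x)=-\gamma_-(x,y)$. Hence $Q=-\gamma_+\gamma_-$, and (H2) follows.

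For the data in the introduction, take $D=[p]$ and $\Lambda=L_{\Theta+l[p]}$. A torsion point $\hbar$ is reached by base change, on letting $\hbar$ vary over a small affine open subset of $C\setminus\{0\}$.
\end{example}

Let $\widetilde A_n$ be the skew group algebra of $\mathfrak S_n$ over the functions on $U^n$ with poles on the diagonals. Write $\gamma_{ij}=\gamma(x_i,x_j)$, and similarly for $\zeta$. Let $A_n$ be the subalgebra generated by $R^{\otimes n}$ and
\[
\tau_i=\gamma_{i,i+1}-\zeta_{i,i+1}s_i.
\]
We abbreviate $\tau_1\in A_2$ to $\tau$, and write $R_i$ for the $i$th factor of $R^{\otimes n}$. The next lemma is a variant of \cite[Theorem 2.5]{GKV}.

\begin{lemma}\label{hecke}
Choose a reduced expression for each $\pi\in\mathfrak S_n$. The corresponding products $\tau_\pi$ form a basis of $A_n$ as a left or right $R^{\otimes n}$-module. A presentation of $A_n$ is given by the commutation of generators on disjoint strings, together with the following relations and their shifts:
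\begin{align}
\tau f&=s_1(f)\tau+\gamma_{12}(f-s_1(f))\qquad(f\in R\otimes R),\label{dot}\\
\tau^2&=(\gamma_{12}+\gamma_{21})\tau+Q-\gamma_{12}\gamma_{21},\label{quad}\\
\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2&=h_1\tau_1-h_2\tau_2+h_0.\label{braid}
\end{align}
Here $h_0,h_1,h_2\in R^{\otimes3}$, and the other coefficients are regular too.
\end{lemma}

\begin{proof}
Expanding in $\widetilde A_3$ gives the relations, with
\[
h_1=\gamma_{13}\gamma_{21}+\gamma_{12}\gamma_{23}-\gamma_{23}\gamma_{13},\qquad
h_2=\gamma_{13}\gamma_{32}+\gamma_{23}\gamma_{12}-\gamma_{12}\gamma_{13}.
\]
These two functions and $\gamma_{12}+\gamma_{21}$ have at most simple poles on the diagonals, with zero residues, so they are regular. Since $\gamma-\zeta$ is regular, the operators $\tau_i$ preserve $R^{\otimes n}$. Applying \eqref{quad} and \eqref{braid} to $1$ shows that their constant terms are regular. The relations imply that the $\tau_\pi$ span, by induction on length. They are independent because $\tau_\pi$ is a non-zero multiple of $\pi$ plus multiples of shorter permutations.
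\end{proof}

In particular, numbering the strings from left to right, we have
\begin{equation}\label{mackey}
A_{n+1}=A_n\otimes R+A_n\tau_nA_n=R\otimes A_n+(1\otimes A_n)\tau_1(1\otimes A_n).
\end{equation}
For $n=1$ these sums are direct, and $R_i\tau R_i\cong R\otimes R$ for $i=1,2$.

\section{The category and its bubbles}\label{sdef}

We omit the tensor sign in monoidal categories, and use the name of an object for its identity morphism. Let $\mathcal A$ be the strict $\k$-linear monoidal category with objects $E^n$, endomorphism algebras $A_n$, and no other non-zero morphisms. Let $\mathcal B$ be obtained from it by freely adjoining a right dual $F$ of $E$, with unit $c:\unit\to FE$ and counit $d:EF\to\unit$. The functor $\mathcal A\to\mathcal B$ is full. This holds whenever a dual is freely adjoined, by \cite[Proposition 15]{CSV} and its linear version in the same paper.

The \emph{bend} of $g:EX\to Y$ is $\hat g=(Fg)\circ(cX):X\to FY$. Bending is a bijection with inverse $h\mapsto(dY)\circ(Eh)$, and $\hat g\circ h$ is the bend of $g\circ(Eh)$. Let $\chi:EF\to FE$ be the bend of $(Ed)\circ(\tau F)$.

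\begin{definition}
Let $v_1,\dots,v_l$ be a basis of $V$. The \emph{Heisenberg category} $\Heis$ is obtained from $\mathcal B$ by adjoining the entries of a two-sided inverse of
\[
\rho=[\,\chi\ \ \hat v_1\ \cdots\ \hat v_l\,]:EF\oplus\unit^{\oplus l}\to FE.
\]
\end{definition}

For $a\in\End(E^{n+1})$ and $\eta:\unit\to EF$, define the partial trace
\[
\tr(a;\eta)=(E^nd)\circ(aF)\circ(E^n\eta)\in\End(E^n).
\]
The definitions and the interchange law give
\begin{equation}\label{bends}
\chi\circ\eta=\tr(\tau;\eta)^\wedge,\qquad
(\chi E^n)\circ(E\hat a)=\big((Ea)\circ\tau_1\big)^\wedge\quad(a\in\End(E^n)).
\end{equation}

For a commutative $\k$-algebra $B$, let $\mathcal G(B)$ be the set of $(R\otimes B)$-submodules $W_B\subset K_B$ with $K_B=W_B\oplus\Lambda_B$. For such a submodule, each $r\in R$ is uniquely of the form
\begin{equation}\label{coords}
r=(\psi_r)_++\textstyle\sum_jv_j\beta_j(r),\qquad\psi_r\in W_B,\ \beta_j(r)\in B.
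\end{equation}
The map $r\mapsto\psi_r$ identifies $(R/V)\otimes B$ with $W_B$. By \eqref{serre}, a complement of $\Lambda_B$ is determined by the coordinates $\beta_j(r)$ and $\res(r'\psi_r)$. Stability under $R$ is a system of polynomial equations in these coordinates. Hence $\mathcal G$ is represented by an algebra $Z$ that they generate. Let $W\in\mathcal G(Z)$ be the universal point.

The following lemma is a form of the Krichever correspondence; see \cite{Q} for another relative version. We prove it because there may be infinitely many punctures.

\begin{lemma}\label{krichever}
The set $\mathcal G(B)$ classifies line bundles $\MM$ on $C_B$ with $R\Gamma(\MM\otimes\FF_\Lambda)=0$, equipped with compatible trivializations along all $S\in\mathcal S$. The submodule attached to $\MM$ is $\Gamma(U_B,\MM)$. Consequently, $W$ is an invertible $(R\otimes Z)$-module, and $Z$ is faithfully flat over $\k$ with geometrically integral fibers.
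\end{lemma}

\begin{proof}
Given $\MM$, the complex $\Gamma(U_B,\MM)\to K_B/\Lambda_B$ computes $R\Gamma(\MM\otimes\FF_\Lambda)$, so we get a point of $\mathcal G(B)$.

Conversely, take $W_B\in\mathcal G(B)$, and let $j:U_B\to C_B$ be the natural map. Taking polar parts defines a complex of $B$-flat quasi-coherent sheaves
\[
\MM=\big[\,j_*\widetilde{W_B}\to j_*\OO/\OO\,\big]
\]
in degrees $0$ and $1$. Its formation commutes with base change. For $S\in\mathcal S$, the cone of $\MM(-S)\to\MM$ is canonically $\OO_S$. For every $n\in\ZZ$, the complex $R\Gamma(\MM(nS))=[W_B\to K_B/(L_{nS})_B]$ is perfect, because $[W_B\to K_B/\Lambda_B]$ is acyclic. Embed $C$ in a projective space by a multiple of $S$. Beilinson's resolution of the diagonal shows that the direct image of $\MM$ is perfect. So $\MM$ is pseudo-coherent.

Suppose that $B$ is a field. Since $\MM\otimes^{\mathbf L}\OO_S=\OO_S$, the complex $\MM$ is a line bundle near each puncture. Elsewhere it is a torsion-free coherent sheaf on a smooth curve, because $W_B\subset K_B$ is torsion-free. Hence it is a line bundle. For general $B$, every derived fiber of the pseudo-coherent complex $\MM$ is therefore one-dimensional in degree zero, so $\MM$ is again a line bundle. The cones above provide its trivializations, and the two constructions are mutually inverse.

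It follows that $\Spec Z=\varprojlim J_S$. Here $J_S$ is the open locus $R\Gamma(\MM\otimes\FF_\Lambda)=0$ in the scheme of line bundles of degree $k$ trivialized along $S$. That scheme is smooth over $\k$ with geometrically connected fibers \cite[\S\S8.1--8.4, 9.2]{BLR}. The transition maps are affine, smooth and surjective. Finally, $J_S$ meets every fiber: we have $h^0(\FF_\Lambda)=l$ and $h^1(\FF_\Lambda)=0$, so subtracting $l$ general points kills the cohomology.
\end{proof}

Let $B=\End(\unit)$. We map $A_n\otimes B$ to $\End(E^n)$ by placing elements of $B$ on the right. Consider the following conditions on $\psi\in K_B$ and $\eta:\unit\to EF$:
\begin{equation}\label{cups}
\tr(\tau;\eta)=\psi_+,\qquad\tr(r;\eta)=\res(r\psi)\quad\text{for all }r\in R.
\end{equation}

\begin{lemma}\label{point}
The set of $\psi$ for which \eqref{cups} has a solution is a point of $\mathcal G(B)$. The solution $\eta_\psi$ is unique, and $(rF)\circ\eta_\psi=\eta_{r\psi}$.
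\end{lemma}

\begin{proof}
By \eqref{bends}, the first condition says that $\chi\circ\eta$ is the bend of $\psi_+$. As $\rho$ is invertible, this determines $\eta$. If $\psi\in\Lambda_B$, it forces $\eta=0$ and $\psi_+=0$, and then $\psi=0$ by \eqref{serre}.

Given $a\in R\otimes B$, write $\hat a=\chi\circ\eta+\hat v$ with $v\in V\otimes B$. By \eqref{serre}, there is a $\psi$ satisfying \eqref{cups} for this $\eta$, with $\psi_+=a-v$. So our set is a complement of $\Lambda_B$. Comparing \eqref{dot} with \eqref{plus} gives $\tr(\tau\,r(x_2);\eta_\psi)=(r\psi)_+$. Hence $(rF)\circ\eta_\psi$ solves \eqref{cups} for $r\psi$.
\end{proof}

We have obtained a homomorphism $Z\to\End(\unit)$ and \emph{leftward cups} $\eta_\psi$ for $\psi\in W$. Write $A_nZ$ for the image of $A_n\otimes Z$ in $\End(E^n)$. For $a,a'\in A_n$, we have
\begin{equation}\label{ptrace}
\tr(a\otimes r;\eta_\psi)=a\res(r\psi),\qquad\tr(a\tau_na';\eta_\psi)=a\,\psi_+(x_n)\,a'.
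\end{equation}
So $\tr(A_{n+1};\eta_\psi)\subseteq A_nZ$ by \eqref{mackey}.

\section{Bubble slides}

Put $T=R\otimes Z$. For $\psi\in W$, define
\[
\theta_\psi=(E\chi)\circ(\tau F)\circ(E\eta_\psi):E\to EFE.
\]
The identity $(dE)\circ(E\chi)=(Ed)\circ(\tau F)$ gives
\begin{equation}\label{theta}
(\chi E)\circ\theta_\psi=\tr(\tau_2\tau_1\tau_2;\eta_\psi)^\wedge.
\end{equation}
We regard $(Q\psi)_+\in R\otimes T$ as an element of $A_2\otimes Z$, with $w=x_1$ and $x=x_2$.

\begin{lemma}\label{key}
For $\psi\in W$, we have $\tr(\tau_2\tau_1\tau_2;\eta_\psi)\in(Q\psi)_++R_2\tau R_2Z$.
\end{lemma}

\begin{proof}
Write elements of $A_2\otimes Z$ as $a=a^0+a^1s_1$, and expand $a^0$ in $x_1$ to get an element of $K_T$. If $a=r(x_2)\tau r'(x_2)$, then $a^0=\gamma(w,x)r(x)r'(x)$ lies in $L_T$. Hence $a\mapsto(a^0)_+$ is the projection onto $R\otimes T$ along $R_2\tau R_2\otimes Z$.

By \eqref{mackey}, there are $a_i,b_i,f_j\in A_2$ and $r_j\in R$ with
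\[
\tau_2\tau_1\tau_2=\sum_ia_i\tau_2b_i+\sum_jf_j\,r_j(x_3).
\]
By \eqref{ptrace}, the trace in the lemma is the image of
\[
u=\sum_ia_i\psi_+(x_2)b_i+\sum_jf_j\res(r_j\psi)\in A_2\otimes Z.
\]
It suffices to prove that $u^0\equiv Q\psi$ modulo $L_T$.

Comparing the coefficients of $s_1s_2s_1$ in our expression for $\tau_2\tau_1\tau_2$ gives
\[
\sum_ia_i^1(x_1,x_2)b_i^1(x_2,x_3)=\zeta_{12}\zeta_{23}.
\]
On setting $x_3=x_1$, the right-hand side becomes $Q$. Therefore
\begin{equation}\label{one}
u^0=\sum_ia_i^0b_i^0\psi_+(x)+Q\,\psi_+(w)+\sum_jf_j^0\res(r_j\psi).
\end{equation}
Comparing instead the terms involving the permutations $1$ and $s_2$ gives
\[
\tau_2\gamma_{12}\tau_2=\sum_ia_i^0\tau_2b_i^0+Q(x_1,x_2)\gamma_{13}+\sum_jf_j^0r_j(x_3).
\]
Expand this identity in $x_1$. Its coefficients lie in the copy of $A_2$ on strings $2$ and $3$, and its left-hand side lies in $L_{A_2}$. Since $A_2=R^{\otimes2}\oplus R_1\tau R_1$, the formulas \eqref{ptrace} define an $R$-bimodule map $A_2\to T$. Apply this map to the coefficients and use \eqref{cauchy}. The result is
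\begin{equation}\label{two}
\sum_ia_i^0b_i^0\psi_+(x)-Q\,\psi_-(w)+\sum_jf_j^0\res(r_j\psi)\in L_T.
\end{equation}
Subtracting \eqref{two} from \eqref{one} completes the proof.
\end{proof}

So far, we have used neither (H1) nor (H2). Let $W_T$ be the base change of $W$ along $Z\to T$. By (H2), multiplication by $Q$ is an automorphism of $K_T$ that maps $\Lambda_T$ onto itself. Thus $QW_T\in\mathcal G(T)$.

\begin{lemma}\label{slide}
For $\beta\in Z$, we have $\beta E\in RZ$. For $\psi\in W$, the morphism $\eta_\psi E$ is a sum of morphisms $\theta_{\psi'}\circ g$ and $(E\hat r)\circ g$, where $\psi'\in W$, $r\in R$ and $g\in RZ$.
\end{lemma}

\begin{proof}
Take $r\in R$. Since $QW_T\in\mathcal G(T)$, we can write
\[
r\otimes1=\sum_i(Q\psi_i)_+g_i+\sum_jv_j\otimes g'_j\qquad(\psi_i\in W,\ g_i,g_j'\in T).
\]
Bend this identity. Lemma~\ref{key}, \eqref{bends} and \eqref{theta} give
\[
\hat rE=(\chi E)\circ\theta+\sum_j(\hat v_jE)\circ g'_j,
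\]
where $\theta$ is a sum of the required form. On the other hand, \eqref{coords} gives
\[
\hat rE=(\chi E)\circ(\eta_{\psi_r}E)+\sum_j(\hat v_jE)\circ(\beta_j(r)E).
\]
As $\rho E$ is invertible, we deduce that $\eta_{\psi_r}E=\theta$ and $\beta_j(r)E\in RZ$.

Next, $\res(r'\psi_r)E=(dE)\circ(r'FE)\circ\theta$. Composing with $(dE)\circ(r'FE)$ sends $\theta_{\psi'}$ to $\tr(\tau\,r'(x_1)\tau;\eta_{\psi'})$, and sends $E\hat r''$ to $r''r'$. Both results lie in $RZ$. This proves the first assertion on generators of $Z$, hence in general. The second follows because the $\psi_r$ span $W$ over $Z$.
\end{proof}

\section{Action on divisors}\label{smodel}

Let $\KK$ be an uncountable algebraically closed field containing $\k$. For a divisor $D$ on $U_\KK$, put $W_D=\Gamma(U_\KK,\OO(-D))\subset K_\KK$. Let $\mathcal X$ be the set of divisors $D$ such that:
\begin{itemize}
\item $D$ is supported on free $\sigma$-orbits;
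\item along each orbit, the non-zero coefficients of $D$ are alternately $1$ and $-1$;
\item $W_D\in\mathcal G(\KK)$.
\end{itemize}
Let $D_\pm$ be the set of points with coefficient $\pm1$. The last condition implies that $|D_+|=|D_-|+l$.

The divisor of $Q(-,x)$ is $\alpha_x=[\sigma x]-2[x]+[\sigma^{-1}x]$. By (H2), we have $D+\alpha_x\in\mathcal X$ for $x\in D_+$, and $D-\alpha_y\in\mathcal X$ for $y\in D_-$. Draw an arrow $D\to D+\alpha_x$ with label $x$ for each $x\in D_+$. We call $x$ and $\sigma^{\pm1}x$ \emph{neighbors}.

Let $\mathcal V$ be the semisimple $\KK$-linear category with simple objects $\mathcal X$. Set
\[
E(D)=\bigoplus_{x\in D_+}(D+\alpha_x),\qquad F(D)=\bigoplus_{y\in D_-}(D-\alpha_y),
\]
with the adjunction whose non-zero matrix entries all equal $1$. The summands of $E^n(D)$ are indexed by paths $[x_1,\dots,x_n]$ from $D$, with $x_n$ as the first step. Let $R^{\otimes n}$ act by evaluation, and put
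\[
\tau[x_1,x_2]=\gamma(x_1,x_2)[x_1,x_2]-\zeta(x_2,x_1)[x_2,x_1],
\]
omitting the second term when $x_1$ and $x_2$ are neighbors.

\begin{lemma}\label{model}
These formulas make $\mathcal V$ a module category over $\Heis$. On the object $D$, the algebra $Z$ acts by evaluation at $W_D$. The entry of $\eta_\psi$ on the loop through $y\in D_-$ is $-\Res_y(\psi\omega)$, where $\psi$ is specialized to $W_D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{hecke}, the relations of $\mathcal A$ need only be checked on paths of length $n\leq3$. Such paths have distinct labels, because a step at $x$ leaves the coefficient $-1$ there and the next step raises it by at most one. The algebra $\widetilde A_n$ acts on the span of all tuples of distinct points in free orbits. Filter this space by the number of pairs $i<j$ with $x_j=\sigma x_i$. By (H1), the filtration is $A_n$-stable. Passing to the associated graded module deletes exactly the terms that interchange neighbors. Interchanging consecutive labels of a path that are not neighbors gives another path. So the paths from $D$ span a submodule, and the relations hold.

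Now consider $\rho$ on $D$. For $x\neq y$, the object $D+\alpha_x-\alpha_y$ occurs in $EF(D)$ exactly when $x\in D_+$, $y\in D_-$, and $x,y$ are not neighbors. The same criterion holds for $FE(D)$. Each multiplicity is then one, and the entry of $\chi$ is a non-zero value of $-\zeta$. On the $D$-isotypic part, $\rho$ is the map
\[
\KK^{D_-}\oplus V_\KK\to\KK^{D_+},\qquad((m_y),v)\mapsto\Big(\sum_ym_y\gamma(-,y)+v\Big)\Big|_{D_+}.
\]
A function of this form that vanishes on $D_+$ lies in $W_D\cap\Lambda_\KK=0$. So the map is injective, and it is bijective by dimension.

For $\psi\in W_D$, let $\eta$ have the entries $m_y=-\Res_y(\psi\omega)$. The residue theorem gives $\tr(r;\eta)=\res(r\psi)$. Also $\psi_+=\psi+\sum_ym_y\gamma(-,y)$, and $\psi$ vanishes on $D_+$, so $\tr(\tau;\eta)=\psi_+$. Thus \eqref{cups} is solvable at $D$ for all $\psi\in W_D$. As in Lemma~\ref{point}, the $\psi$ for which it is solvable form a complement of $\Lambda_\KK$. This complement must equal both $W_D$ and the specialization of $W$.
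\end{proof}

Call $D\in\mathcal X$ \emph{generic} if its points lie in distinct orbits.

\begin{lemma}\label{dense}
Fix a sign $\pm$. A non-zero element of an invertible $(R^{\otimes n}\otimes Z)$-module is non-zero at some point $(y_1,\dots,y_n,W_D)$, where $D$ is generic and $y_1,\dots,y_n$ are distinct points of $D_\pm$.
\end{lemma}

\begin{proof}
An invertible module is a summand of a free one, so we may consider a function. By Lemma~\ref{krichever}, it comes from a non-zero function on the integral variety $((C\setminus S)^n\times J_S)_\KK$, for some $S$ containing the singular points.

A line bundle of large degree $N$ trivialized along $S$ has a section that restricts to $1$ on $S$. So it comes, with its trivialization, from an effective divisor on $C\setminus S$. Let $D$ have $N+l$ positive and $N$ negative points. Varying the points of sign $\mp$ shows that the map sending these points to $(y_1,\dots,y_n,\OO(-D))$ is dominant. To avoid the punctures and obtain distinct free orbits, we need only remove countably many proper closed subsets. Since $\KK$ is uncountable, the lemma follows.
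\end{proof}

\section{Basis theorem}

\begin{lemma}\label{inj}
The map $A_n\otimes Z\to\End(E^n)$ is injective, even after acting on $\mathcal V$. For $\beta\in Z$, we have $\beta E=\slide(\beta)$, where $\slide$ is the $R$-algebra automorphism of $T$ that classifies $QW_T$.
\end{lemma}

\begin{proof}
Suppose that $\sum_\pi\tau_\pi f_\pi$ acts as zero, with $f_\pi\in R^{\otimes n}\otimes Z$. Take $D$ generic and distinct points $y_i\in D_+$. The vectors $\tau_\pi[y_1,\dots,y_n]$ are independent by triangularity. So each $f_\pi$ vanishes at $(y_1,\dots,y_n,W_D)$, and is zero by Lemma~\ref{dense}.

The map $\slide$ is invertible because $Q$ is a unit. By Lemma~\ref{slide}, both $\beta E$ and $\slide(\beta)$ lie in $RZ$. They agree on $\mathcal V$ because $W_{D+\alpha_x}=Q(-,x)W_D$.
\end{proof}

Call the words $E^iF^j$ \emph{normal}. Repeated use of $\rho$ identifies any word $X$ with a direct sum of normal words. Two occurrences of $FE$ never overlap, so this identification does not depend on the order of the steps.

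A morphism between normal words is \emph{elementary} if it has one of the forms
\[
aF^j\ (a\in A_i),\qquad E^i\eta_\psi F^j\ (\psi\in W),\qquad E^i\beta F^j\ (\beta\in Z).
\]
A morphism between arbitrary words is \emph{good} if its matrix entries, relative to the normal decompositions, are sums of composites of elementary morphisms. Good morphisms are closed under composition and under $g\mapsto Eg$. They include $aX$ for $a\in A_i$, and all entries of $X\rho^{\pm1}Y$.

A \emph{nest} $\nu:\unit\to E^mF^m$ is a composite of elementary morphisms of the last two forms. By the interchange law, every good morphism $E^n\to E^{n+m}F^m$ is a sum of morphisms
\begin{equation}\label{normal}
(aF^m)\circ(E^n\nu),\qquad a\in A_{n+m},\ \nu\text{ a nest}.
\end{equation}
Let $d_m:E^mF^m\to\unit$ be the iterated counit.

\begin{lemma}\label{close}
The composite of \eqref{normal} with $E^nd_m$ lies in $A_nZ$.
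\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. As $\slide$ is invertible, $E\beta$ is a sum of morphisms $r\circ(\beta'E)$. Hence $(E\beta F)\circ\eta_\psi$ is again a leftward cup. So we may assume that $\nu=(E^{m-1}\eta_\psi F^{m-1})\circ\nu'$ for a nest $\nu'$. Closing the innermost string replaces $a$ by $\tr(a;\eta_\psi)\in A_{n+m-1}Z$. Absorb the coefficients from $Z$ into $\nu'$ and apply the induction hypothesis.
\end{proof}

\begin{lemma}\label{good}
The bend of a good morphism $E^{n+1}\to Y$ is good.
\end{lemma}

\begin{proof}
By Lemma~\ref{slide}, $\beta E^n$ lies in $R^{\otimes n}Z$, so it is good. We claim that $\eta_\psi E^n$ and $\hat rE^n$ are good for all $\psi$ and $r$. For each $n$, the first assertion implies the second, because
\[
\hat r=\chi\circ\eta_{\psi_r}+\textstyle\sum_j\hat v_j\circ\beta_j(r).
\]
The first assertion is clear for $n=0$. For $n>0$, Lemma~\ref{slide} writes $\eta_\psi E^n$ as a sum of morphisms
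\[
(E\chi E^{n-1})\circ(\tau FE^{n-1})\circ(E\eta_{\psi'}E^{n-1})\circ(gE^{n-1})
\quad\text{and}\quad(E\hat rE^{n-1})\circ(gE^{n-1}).
\]
These are good by induction, which proves the claim.

Next we show by induction on $n$ that $\hat a$ is good for $a\in A_{n+1}$. By \eqref{mackey}, we may assume that $a=r\otimes a'$ or $a=(1\otimes a')\tau_1(1\otimes a'')$, with $a',a''\in A_n$. By \eqref{bends}, the bend is then $(\hat rE^n)\circ a'$ or $(\chi E^n)\circ(E\hat a')\circ a''$, and both are good.

Finally, the inclusions of the normal summands of $Y$ are composites of entries of tensor multiples of $\rho$. They remain good after applying $F$, so we may assume that $Y$ is normal. The bend of $(aF^m)\circ(E^{n+1}\nu)$ is $(\hat aF^m)\circ(E^n\nu)$. This is good, because tensoring with $F$ on the right also preserves good morphisms.
\end{proof}

For $r\in R$, the cup $\eta_r:=\eta_{\psi_r}$ is the $EF$-component of $\rho^{-1}\circ\hat r$. It depends only on $r$ modulo $V$. Put
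\[
\nu(r_1,\dots,r_n)=(E^{n-1}\eta_{r_n}F^{n-1})\circ\cdots\circ(E\eta_{r_2}F)\circ\eta_{r_1}.
\]

\begin{theorem}\label{basis}
The following hold for all $n\geq0$.
\begin{enumerate}
\item The map $A_n\otimes Z\to\End(E^n)$ is an isomorphism. In particular, $\End(\unit)=Z$.
\item The morphisms $(\tau_\pi F^n)\circ\nu(r_1,\dots,r_n)$ define an isomorphism of $Z$-modules
\[
\bigoplus_{\pi\in\mathfrak S_n}(R/V)^{\otimes n}\otimes Z\xrightarrow{\sim}\Hom(\unit,E^nF^n).
\]
\item Normal decomposition and duality identify every morphism space of $\Heis$ with a finite direct sum of spaces as in \textup{(2)}. All morphism spaces are $\k$-flat, and the action on $\mathcal V$ is faithful.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be a word containing each of $E$ and $F$ exactly $n$ times. For other words, $\Hom(\unit,X)=0$. Let $G(X)$ be the span of the morphisms $h\circ\nu$, where $\nu:\unit\to E^mF^m$ is a nest and $h$ comes from $\mathcal B$. By \eqref{normal}, it contains all good morphisms $\unit\to X$.

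We claim that every element of $G(X)$ is good. Let $\iota:X\to F^nE^n$ be a composite of crossings $\chi$. It has a good left inverse, made from entries of $\rho^{-1}$. Under duality, $\iota\circ h$ corresponds to an endomorphism of $E^{n+m}$ in $\mathcal B$. By fullness, this is some $a\in A_{n+m}$. Then $\iota\circ h\circ\nu$ is the $n$-fold bend of
\[
(E^nd_m)\circ(aF^m)\circ(E^n\nu).
\]
This morphism lies in $A_nZ$ by Lemma~\ref{close}. So $\iota\circ h\circ\nu$ is good by Lemma~\ref{good}, and hence so is $h\circ\nu$.

By definition, the spaces $G(X)$ are stable under the morphisms of $\mathcal B$. By the claim, they are also stable under the entries of all tensor multiples of $\rho^{-1}$. Together these morphisms generate $\Heis$ as a linear category, and $G(\unit)$ contains the identity. Therefore $G(X)=\Hom(\unit,X)$. Taking $X=F^nE^n$ in the previous paragraph gives $\End(E^n)=A_nZ$. With Lemma~\ref{inj}, this proves (1).

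Taking $X=E^nF^n$ shows that $\Hom(\unit,E^nF^n)$ is generated over $A_n$ by nests. Let $T_n=R^{\otimes n}\otimes Z$ act on this space, with $Z$ placed outside all strings. By Lemma~\ref{inj}, the point of the Grassmannian just outside the $i$th cup is
\[
W_i=\prod_{j<i}Q(w,x_j)^{-1}\,W_{T_{i-1}}\in\mathcal G(T_{i-1}).
\]
This is an invertible $T_i$-module, and it is isomorphic to $(R/V)\otimes T_{i-1}$ over $T_{i-1}$. Define $M_0=Z$ and $M_i=W_i\otimes_{T_{i-1}}M_{i-1}$. Then $M_n\cong(R/V)^{\otimes n}\otimes Z$ is an invertible $T_n$-module. The map $\nu$ is a $T_n$-linear surjection from $M_n$ onto the span of the nests. So the map in (2) is surjective.

Suppose that $\sum_\pi(\tau_\pi F^n)\circ\nu(m_\pi)$ acts as zero on $\mathcal V$, with $m_\pi\in M_n$. Take $D$ generic and distinct points $y_1,\dots,y_n\in D_-$. Consider the entry of $\nu(m)$ on the loop that descends through these labels and then returns. It is a functional on the fiber of $M_n$ at $(y_1,\dots,y_n,W_D)$. This functional is non-zero by Lemma~\ref{model}, since at each step there is a function $\psi$ with a pole at $y_i$. The vectors $\tau_\pi[y_1,\dots,y_n]$ are independent, so each $m_\pi$ vanishes in this fiber. Lemma~\ref{dense} gives $m_\pi=0$, proving (2).

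For (3), decompose the source into normal words, use the bijection
\[
\Hom(E^iF^j,Y)\cong\Hom(\unit,F^iYE^j),
\]
and decompose $F^iYE^j$. These operations are compatible with the action on $\mathcal V$, which is faithful on the spaces in (2). Both $Z$ and $R/V\cong K/\Lambda$ are flat.
\end{proof}

\section{Duals and cyclotomic quotients}\label{sduals}

\begin{theorem}\label{rigid}
There are finitely many morphisms $\eta_i:\unit\to EF$ and $\epsilon_i:FE\to\unit$ such that
\begin{equation}\label{zigzag}
\sum_i(E\epsilon_i)\circ(\eta_iE)=1_E,\qquad\sum_i(\epsilon_iF)\circ(F\eta_i)=1_F.
\end{equation}
Consequently, the additive Karoubi envelope $\Kar(\Heis)$ is rigid.
\end{theorem}

\begin{proof}
Let $W^{-1}\subset K_Z$ be the module of sections of the inverse of the universal line bundle. For $\phi\in W^{-1}$, let $g=\res_w(\gamma(w,x)\phi(w))\in R\otimes Z$. Define $\epsilon_\phi$ by
\[
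\epsilon_\phi\circ\chi=d\circ(gF),\qquad\epsilon_\phi\circ\hat v=\res(v\phi)\quad(v\in V),
\]
where the coefficients of $g$ are placed outside the cap. At an object $D$ of $\mathcal V$, the function $\phi$ vanishes on $D_-$ and has at most simple poles on $D_+$. By the residue theorem, the morphism with entry $-\Res_x(\phi\omega)$ on the loop through $x\in D_+$ satisfies these equations. So it is $\epsilon_\phi$.

For $\psi\in W$, write $Q\psi=\sum_jg_j\slide(\psi_j)$ with $\psi_j\in W$ and $g_j\in T=\End(E)$. Put $\eta=\sum_j(g_jF)\circ\eta_{\psi_j}$. On the arrow $D\to D+\alpha_x$, both zigzags of $\eta$ and $\epsilon_\phi$ act by
\[
\Res_x(\phi\omega)\,\Res_x(Q(-,x)\psi\omega)=-(\phi\psi)(x).
\]
Here $\phi$ and $\psi$ are specialized at $D$, and we have used that $Q(-,x)$ has a double pole at $x$ with leading coefficient $-1$ relative to $\omega$. As $W$ is invertible, we can choose pairs with $\sum_i\phi_i\psi_i=-1$. Then \eqref{zigzag} holds on $\mathcal V$, hence in $\Heis$.

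The first identity in \eqref{zigzag} makes the matrix of the other zigzags an idempotent on a sum of copies of $F$. Its image is a left dual of $E$. In the same way, the second identity gives a right dual of $F$. So both generators have both duals.
\end{proof}

Now let $I\subset R$ be an ideal with $R=I\oplus V$, possibly after a base change. In the elliptic case, $I$ can be the ideal of any effective divisor of degree $l$ on $U$ outside one linear equivalence class. Let $A_n^I$ be the quotient of $A_n$ by the ideal generated by $I(x_n)$. The next theorem includes elliptic counterparts of the rank formula of Ariki and Koike \cite{AK} and of \cite[Theorem 6.2]{BSW2}.

\begin{theorem}\label{cyc}
The algebra $A_{n+1}^I$ is free of rank $l(n+1)$ as a right module over $1\otimes A_n^I$. Hence $A_n^I$ is $\k$-free of rank $l^nn!$. The category $\Heis$ acts on the direct sum of the categories of finitely generated projective right $A_n^I$-modules, with $E$ and $F$ acting by induction and restriction.
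\end{theorem}

\begin{proof}
The ideal $I$ is a point of $\mathcal G(\k)$. Let $\mathcal Q$ be the quotient of $\Heis$ by the left tensor ideal generated by $1_F$ and the kernel of the corresponding map $Z\to\k$.

By \eqref{zigzag}, every morphism $E^n\to XF$ is a sum of morphisms $(gF)\circ(E^n\eta)$. By duality, every morphism $XF\to E^n$ has the form $(E^nd)\circ(g'F)$. So the endomorphisms of $E^n$ that factor through objects $XF$ span the same space as the traces $\tr(a;\eta_\psi)$ with $a\in A_{n+1}$. For $\psi\in I$, we have $\psi_+=\psi$ and $\res(r\psi)=0$. Theorem~\ref{basis} and \eqref{ptrace} therefore give $\End_{\mathcal Q}(E^n)=A_n^I$.

In $\mathcal Q$, every word is a direct sum of powers of $E$. Thus $\Kar(\mathcal Q)$ is the category in the statement. Here $E$ is induction and $F$ is its right adjoint. Finally, $A_{n+1}^I=\Hom_{\mathcal Q}(E^n,FE^{n+1})$, and $FE^{n+1}\cong(E^n)^{\oplus l(n+1)}$ in $\mathcal Q$.
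\end{proof}

\section{Degeneration to the quantum Heisenberg category}\label{sdeg}

Suppose that $J\subset Z$ is an ideal with $\slide(R\otimes J)=R\otimes J$. Then $JE$ and $EJ$ generate the same ideal of $\End(E)$, and by duality the same holds for $F$. So the morphisms with coefficients in $J$ form a two-sided tensor ideal. Parts (1) and (2) of Theorem~\ref{basis} hold for the quotient, with $Z/J$ in place of $Z$.

Multiplication by $Q$ changes only the trivializations of a line bundle. Thus we may take $J$ to be the ideal of the fiber of $\Spec Z\to\Pic^k(C)$ over a point $\MM$. For an elliptic curve over an algebraically closed field, this gives a category $\Heis(\MM)$ for all but one $\MM$ of degree $k$. Its bubble algebra is the coordinate ring of
\[
\Big(\prod_{\text{punctures }p}\widehat\OO_p^{\,\times}\Big)\Big/\mathbb G_m.
\]
If $\Kar(\Heis(\MM))$ is pivotal, then $\MM|_U$ is trivial. Indeed, $F$ is then also a left dual of $E$, so $\Hom(\unit,EF)=W/JW$ is free of rank one over $R\otimes Z/J$.

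In the multiplicative case of Example~\ref{trig}, each point of $\mathcal G(B)$ has a unique generator
\[
\psi\in w^l\big(1+w^{-1}B[[w^{-1}]]\big)\times B[[w]]^\times.
\]
Hence $Z\cong\Sym\otimes\Sym\otimes\k[\psi(0)^{\pm1}]$, where $\Sym$ is the algebra of symmetric functions. The element $\psi(0)$ is fixed by $\slide$. Our $\mathcal A$ and $\rho$ are those used in \cite[Definition 2.2]{BSW2}, which imposes one further relation. For $l>0$, that relation says that the coefficient of $\hat1$ in $\rho^{-1}\circ\widehat{w^l}$ is $-t^2$. For $l=0$, it says that $d\circ\chi^{-1}\circ c=(1-t^{-2})z^{-1}$. By \eqref{coords} and \eqref{cups}, it is equivalent in both cases to $\psi(0)=t^2$. Thus the quotient by this relation is $\Heis_k(z,t)$.

To compare with a nodal cubic, we need to change the lattices. Consider a second set of data, marked with $\flat$, which has the same $R\subset K$, $\res$ and $\zeta$. Then $\tau^\flat=\tau+f$ with $f=\gamma^\flat-\gamma\in R\otimes R$, so $\mathcal B$ is unchanged.

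\begin{lemma}\label{gauge}
Suppose that $\rho$ is invertible in a monoidal category receiving a monoidal functor from $\mathcal B$. Let $W_B$ be the point given by Lemma~\ref{point}. If $W_B$ is a complement of $\Lambda^\flat_B$, then $\rho^\flat$ is invertible and defines the same point.
\end{lemma}

\begin{proof}
For an object $X$, put $M=\Hom(X,\unit)$. Consider the complex
\[
0\to W_B\otimes_BM\to\Hom(X,EF)\oplus(R\otimes M)\to\Hom(X,FE)\to0
\]
with maps $\psi\mapsto(\eta_\psi,-\psi_+)$ and $(\eta,a)\mapsto\chi\circ\eta+\hat a$. Since $W_B$ is a complement of $\Lambda_B$, this complex is exact if and only if $\Hom(X,\rho)$ is bijective.

Let $\lambda_\eta(r)=d\circ(rF)\circ\eta$. By \eqref{cauchy}, the automorphism $(\eta,a)\mapsto(\eta,a-(1\otimes\lambda_\eta)f)$ turns the complex into its analog for the second set of data, with the same cups $\eta_\psi$. Both assertions follow.
\end{proof}

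Consider the cubic and section
\[
C:\ \mathsf y^2+\mathsf{xy}+\varpi\mathsf y=\mathsf x^3,\qquad\hbar=(\mathsf x_0,\mathsf y_0),\qquad
\varpi=(\mathsf x_0^3-\mathsf y_0^2-\mathsf x_0\mathsf y_0)/\mathsf y_0
\]
over $\k=\ZZ[\mathsf x_0^{\pm1},\mathsf y_0^{\pm1},(1-27\varpi)^{-1}]$. Its discriminant is $\varpi^3(1-27\varpi)$. So it is smooth where $\varpi\neq0$, and has a node at $(0,0)$ where $\varpi=0$.

Let $S_2$ and $S_3$ be the zero divisors of $\mathsf x$ and $\mathsf y$, and let $\mathcal S$ be generated by their translates under powers of $\sigma$. Apply Example~\ref{cubic} with $D=S_3-S_2$. For $l\neq1$, obtain $\Lambda$ from $L$ by allowing poles on a divisor $iS_2+jS_3$ of degree $l$, with $i,j\geq0$. For $l=1$, take $\Lambda/L=\mathsf y\cdot(L_{\Theta+S_2}/L)$. This is a rank one summand because $\OO_{S_2}=\k[\mathsf y]/(\mathsf y^2+\varpi\mathsf y)$. We work locally on $\Spec\k$, so that $V$ is free.

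\begin{theorem}
This family of categories is flat over $\k$, and its fibers with $\varpi\neq0$ are elliptic Heisenberg categories. Consider a fiber with $\varpi=0$, over a field containing elements $q,t\neq0$ such that $\sigma$ is multiplication by $q^{-2}$ on $\mathbb G_m$. Except for at most one value of $t^2$, its quotient by the relation $\psi(0)=t^2$ is isomorphic to $\Heis_k(q-q^{-1},t)$.
\end{theorem}

\begin{proof}
Flatness is part of Theorem~\ref{basis}. When $\varpi=0$, the only puncture is the node. After rescaling $\omega$, the data $R\subset K$ and $\res$ are therefore those of Example~\ref{trig}. So is $\zeta$, because a local equation of $\Theta$ has order zero on both branches.

A line bundle of degree $k$ on the nodal cubic pulls back to $\OO(k)$, which satisfies the vanishing condition of Lemma~\ref{krichever} on $\mathbb P^1$. Conversely, a trivialized $\OO(k)$ glues to a line bundle $\MM$ on the cubic, and $\psi(0)$ is the coordinate of $\MM$ in $\Pic^k\cong\mathbb G_m$. The torsion-free sheaf $\MM\otimes\FF_\Lambda$ has degree zero. It has cohomology only if it is isomorphic to $\OO$, which happens for at most one $\MM$. For all other values of $t^2$, Lemma~\ref{gauge} shows that each presentation implies the other.
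\end{proof}

\section{Arbitrary curves}\label{sconverse}

Finally, let $\k$ be an algebraically closed field and let $C$ be smooth, of any genus. Take the data of section~\ref{scurves} with an arbitrary $\zeta\in\gamma+R\otimes R$, dropping (H1) and (H2). Lemma~\ref{hecke}, section~\ref{sdef} and Lemma~\ref{key} still apply.

\begin{theorem}
Suppose that $A_n\otimes Z\to\End(E^n)$ is an isomorphism for $n\leq2$, and that there are morphisms satisfying \eqref{zigzag}. Then $U$ is obtained by deleting points from $\mathbb G_a$, $\mathbb G_m$ or an elliptic curve. Moreover, the zero scheme of $\zeta$ is the graph of a non-trivial translation preserving $U$.
\end{theorem}

\begin{proof}
The homomorphism $Z\to\End(E)=T$, $\beta\mapsto\beta E$, defines a point $W'\in\mathcal G(T)$. We first show that $W'=QW_T$.

Composing with $\chi E$ and unbending embeds $\Hom(E,EFE)$ in $A_2\otimes Z$ as a complement of $V\otimes T$. The span $N$ of the morphisms $(E\hat r)\circ g$, for $g\in T$, maps onto $R_2\tau R_2\otimes Z$. The span of the $(\eta_\psi E)\circ g$ maps onto $(W')_+$. Hence
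\[
\Hom(E,EFE)=W'\oplus N.
\]
Both summands are stable under the action of $R$ on the left-hand $E$. Let $\mu(\psi)\in W'$ be the component of $\theta_\psi$. By \eqref{dot}, we have $(rFE)\circ\theta_\psi-\theta_{r\psi}\in N$, so $\mu$ is $R$-linear. By Lemma~\ref{key}, the $R$-linear map $\psi\mapsto\mu(\psi)-Q\psi$ takes values in $L_T$. A lattice contains no non-zero $R$-submodule, so $\mu(\psi)=Q\psi$.

By \eqref{zigzag}, the space $\Hom(E,EEF)$ is spanned by the morphisms $(aF)\circ(E\eta_\psi)$ with $a\in A_2$. Applying $E\rho$ shows that $\Hom(E,EFE)$ is spanned by $N$ and the $\theta_\psi\circ g$. Therefore $W'=QW_T$.

Now specialize at a point $x\in U(\k)$ and a $\k$-point of $\Spec Z$. The modules $W$ and $Q(-,x)W$ come from line bundles of the same degree $k$. So the orders of $Q(-,x)$ at the punctures sum to zero. Its only pole on $U$ is a double pole at $x$, so it has exactly two zeros on $U$.

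Let $\Gamma\subset C\times C$ be the closure of the zero divisor of $\zeta$. The kernel $\zeta$ generates $\OO(\Delta)$ along $\Delta$. Hence $\Gamma$ misses the diagonal over $U$, and in particular contains no fiber of either projection. Its degrees over the two factors sum to two, so both equal one. Thus $\Gamma$ is the graph of an automorphism $\sigma$ of $C$ without fixed points on $U$. The two zeros of $Q(-,x)$ are $\sigma^{\pm1}x$, so $\sigma$ preserves $U$.

The divisor of $\zeta$ on $C\times C$ is $\Gamma-\Delta$ plus a sum of fibers. Hence $[\sigma x]+[y]$ is linearly equivalent to $[x]+[\sigma y]$ for all $x,y$. It follows that a general effective divisor of degree two moves, so $C$ has genus at most one. In genus one, this equivalence says that $\sigma$ is a translation. In genus zero, deleting the fixed points of $\sigma$ leaves $\mathbb G_a$ or $\mathbb G_m$, on which $\sigma$ acts as a translation.
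\end{proof}

\end{document}
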